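\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\argmax}{\mathop{\rm argmax}}

\title{Achieving Optimal Misclassification Proportion\\ under Node Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Community detection is often carried out on networks whose links are confidential. Under node differential privacy, the minimax misclassification proportion in the stochastic block model has been known only up to constant factors in the exponent, and only for privacy budgets that are at least logarithmic in the number of nodes. We determine the sharp exponent. Consider $n$ nodes in a fixed number $k$ of balanced communities, with connection probabilities $a/n$ and $b/n$ whose R\'enyi divergence of order $1/2$ is $I$. If $(a-b)^2/(a+\log n)\to\infty$ and the budget $\eps$ diverges at any rate, the minimax risk is $\exp(-(1+o(1))\min\{\eps,nI/k\})$. In particular, the privacy threshold for exact recovery is $\eps=(1+o(1))\log n$. For fixed $k$, this answers two questions of Klopp and Zadik. The rate is attained by a two-stage method that refines a weakly consistent private initializer by a private form of penalized neighbor voting. The method is private on every graph, and under the model it runs in polynomial time with high probability.
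\end{abstract}

\section{Introduction}

Many of the networks studied in statistics record friendships, transactions or medical contacts. The people in such a network may accept that its overall structure is analyzed and still expect their own links to remain hidden. Differential privacy \cite{dmns} gives this expectation a precise meaning. Its edge version protects a single link. Its node version \cite{bbds,knrs} protects all the links of one individual at once. The node version is much harder to achieve, since one individual can alter the neighborhood of everybody else. This paper determines how much accuracy in community detection must be given up for node privacy.

We work with the stochastic block model (SBM) \cite{hll}. Each of $n$ nodes carries a label $\sigma(u)\in[k]=\{1,\dots,k\}$. Two nodes are joined, independently of all other pairs, with probability $a/n$ if their labels agree and $b/n$ otherwise. An estimator is judged by the proportion of nodes that it misclassifies.

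Without privacy, the problem is well understood. The threshold for exact recovery was found in \cite{abh,mns}. Zhang and Zhou \cite{zz} showed that the minimax risk for balanced communities is $\exp(-(1+o(1))nI/k)$, where $I$ is the R\'enyi divergence of order $1/2$ between the two edge distributions. Gao, Ma, Zhang and Zhou \cite{gmzz} attained this rate in polynomial time. Recovery under edge privacy has been studied in \cite{snvt,chen,cekkl}, among others.

The work closest to ours is that of Klopp and Zadik \cite{kz} on pure $\eps$-node privacy. For budgets at least of order $\log n$, they gave an exponential time estimator and bounded the minimax risk by a signal term plus a privacy term, up to constants in the exponents. They also proved that a polynomially small probability of failing at exact recovery forces $\eps=\Omega(\log n)$. Marchis, Klopp, Loh and Zadik \cite{mklz} nearly matched this performance with an algorithm that runs in polynomial time with high probability. See \cite{mdfl} for other tractable procedures and lower bounds. Two problems are posed in \cite[Section 5]{kz}. The first is to find the sharp constants in the signal and privacy exponents, and the point at which one term overtakes the other. The second is to find the precise privacy threshold for exact recovery with vanishing failure probability.

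Our main contribution is a solution of both problems for any fixed $k$. For balanced communities, we show that the minimax risk over $\eps$-node private estimators is
\begin{equation}\label{eq:intro}
\exp\left(-(1+o(1))\min\left\{\eps,\frac{nI}{k}\right\}\right),
\end{equation}
provided that $\eps\to\infty$ and $(a-b)^2/(a+\log n)\to\infty$. When $a$ is at least of order $\log n$, both conditions are necessary for the risk to vanish. Unequal community sizes are covered as well. To interpret \eqref{eq:intro}, note that publishing the \emph{true} labels through randomized response \cite{warner} would already misclassify a proportion of order $e^{-\eps}$. At the level of the exponent, it costs nothing more to hide the effect of each node on the estimated labels of all the others. The result covers budgets far below $\log n$ and signals far below the exact recovery threshold.

Our method rests on the main idea of \cite{gmzz}. A rough global estimate is refined by a penalized vote among the neighbors of each node. If the estimate is independent of the edges at that node, the vote is as accurate as that of an oracle who knows all other labels. In \cite{gmzz}, independence is obtained by rerunning the initializer with each node left out. We cannot afford $n$ private runs, but we do not need them: the law of a node private initializer is already within a small factor of each of its leave-one-out versions. The difficulty is to carry out all $n$ votes while spending only $o(\eps)$ on the privacy of the voters. We draw the vote totals from a log-concave distribution defined by a Legendre transform. It satisfies a leave-one-out inequality (Lemma~\ref{lem:loo}) that yields both its privacy and its accuracy. Nearly the whole budget is then left for randomized response.

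Several ingredients come from elsewhere. Both stages are exponential mechanisms \cite{mt}. Scores that maximize a sum of bounded functions of one-dimensional projections are familiar from private mean estimation \cite{hkm}. The guarantee that our votes satisfy is a group form of joint differential privacy \cite{kpru}, and the use of privacy in place of independence comes from adaptive data analysis \cite{dfhprr}. Finally, we build on the extension lemma of Borgs, Chayes, Smith and Zadik \cite{bcsz}. That lemma doubles the budget, which would destroy the constant in \eqref{eq:intro}, so we prove a version that does not.

Section~\ref{sec:method} states the problem and the method, and Section~\ref{sec:theory} gives the guarantees. Section~\ref{sec:disc} discusses their scope. Proofs are in Section~\ref{sec:proofs}, except for the running time analysis, which is in the appendix.

A few words on notation. We write $\|\cdot\|$, $\op{\cdot}$ and $\fro{\cdot}$ for the Euclidean, operator and Frobenius norms, and $\mathbf 1$ for the all-ones vector. For $E\subset[n]$, the vector $s_{-E}$ is $s$ with the coordinates in $E$ removed. Scalar functions act on vectors entrywise, and $\circ$ is the entrywise product. The constants $C,c>0$ may vary between occurrences and depend only on the fixed quantities $k,\beta,c_0$ introduced below. Asymptotic statements are uniform over the parameter space, and $n$ is taken to be sufficiently large.

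\section{Problem formulation and methodology}\label{sec:method}

We first define the private minimax risk. We then describe the refinement stage, which is the main algorithm, and finally an initializer for it.

\subsection{Node private community detection}

Fix $k\ge2$, $\beta\ge1$ and $c_0\in(0,1)$. Put $p=a/n$ and $q=b/n$. We assume that $a$ and $b$ are known and that $0<q<p\le1-c_0$. The parameter space is
\[
\Theta=\left\{\sigma\in[k]^n:\ \frac{n}{\beta k}-1\le|\sigma^{-1}(l)|\le\frac{\beta n}{k}+1\text{ for all }l\in[k]\right\}.
\]
For $\sigma\in[k]^n$, let $P^\sigma$ be the matrix with zero diagonal whose other entries are $P^\sigma_{uw}=p$ if $\sigma(u)=\sigma(w)$ and $P^\sigma_{uw}=q$ otherwise. Under $\Prob_\sigma$, the symmetric adjacency matrix $A$ has mean $P^\sigma$ and independent entries above the diagonal. The loss is
\[
\ell(\wh\sigma,\sigma)=\min_{\pi}\frac1n\,|\{u:\wh\sigma(u)\ne\pi(\sigma(u))\}|,
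\]
where $\pi$ ranges over permutations of $[k]$.

Two graphs on $[n]$ \emph{agree outside} $E\subset[n]$ if they induce the same graph on $[n]\setminus E$. The smallest size of such a set is a metric, denoted by $d(A,A')$. A randomized estimator is \emph{$\eps$-node private} if
\begin{equation}\label{eq:dp}
\Prob\{\wh\sigma(A)\in\mathcal S\}\le e^{\eps}\,\Prob\{\wh\sigma(A')\in\mathcal S\}
\end{equation}
for every set $\mathcal S$ and all graphs with $d(A,A')\le1$, whether or not they are typical for the model. We study
\[
\mathcal R(\eps)=\inf_{\wh\sigma\ \eps\text{-node private}}\ \sup_{\sigma\in\Theta}\E_\sigma\,\ell(\wh\sigma,\sigma).
\]
The strength of the signal is measured by
\[
I=-2\log\left(\sqrt{pq}+\sqrt{(1-p)(1-q)}\right),\qquad
J=\begin{cases}nI/2,&k=2,\\ nI/(\beta k),&k\ge3.\end{cases}
\]
One has $J\asymp(a-b)^2/a$. For the upper bounds we assume
\begin{equation}\label{eq:assume}
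\eps\to\infty\qquad\text{and}\qquad\frac{(a-b)^2}{a+\log n}\to\infty.
\end{equation}

\subsection{Main algorithm}

Let $L=\min\{\eps,J\}$ be the target exponent. By \eqref{eq:assume}, we may fix a sequence $\kappa\to0$ such that
\begin{equation}\label{eq:kappa}
\kappa^5\ge\frac{\sqrt{a+\log n}}{a-b}+\frac1L.
\end{equation}
The tuning parameters are
\[
\eta=\kappa L,\qquad R=\kappa(a-b),\qquad\eps_0=L-24k\eta,\qquad T=\tfrac12\log(1/\kappa).
\]
Note that $\kappa^{-4}\le\eta=o(L)$ and $L\le Ca\le Cn$. The penalty $\rho$ in the vote is chosen as in \cite{gmzz}:
\[
t^*=\frac12\log\frac{p(1-q)}{q(1-p)},\qquad t=\min\{t^*,T\},\qquad
\rho=\frac1{2t}\log\frac{1-q+qe^{t}}{1-p+pe^{-t}}.
\]

Each stage is first defined only for graphs in a set $\cH$, through a distribution $Q(\cdot|A)$ on $[k]^n$. To allow for approximate sampling, we call a family of distributions $\wt Q$ a \emph{simulation} of $Q$ if $Q/2\le\wt Q\le2Q$ pointwise on $\cH$. If running time is of no concern, one can take $\wt Q=Q$. The stage is extended to all graphs through the envelope
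\begin{equation}\label{eq:env}
W_\lambda(s|A)=\max_{A'\in\cH}e^{-\lambda d(A,A')}\,\wt Q(s|A'),\qquad s\in[k]^n,
\end{equation}
which is zero if $\cH$ is empty.

\begin{algorithm}[A private refinement scheme]\label{alg:refine}
The inputs are $A$ and an initializer $\sigma^0$. Draw $\tau=\sigma^0(A)$ and let $\cH=\cH_\tau=\{A':\op{A'-P^\tau}\le R\}$. For $A\in\cH_\tau$, let $Q(\cdot|A)$ be the law of the labels produced by steps 1--3.
\begin{enumerate}
\item \textbf{Vote totals.} Put $N=A-P^\tau$. For $l\in[k]$ and $y\in\reals^n$, define
\[
S_l(y)=\max_{h\in\reals^n}\Big\{\langle h,y\rangle-R^2\|h\|^2-\sum_{w:\tau(w)=l}\sin\big((Nh)_w\big)\Big\}.
\]
Draw $y^1,\dots,y^k$ independently, where $y^l$ has density proportional to $e^{-\eta S_l}$.
\item \textbf{Penalized neighbor voting.} Give each node $u$ the label
\[
\check\sigma(u)=\argmax_{l\in[k]}\Big\{y^l_u+\sum_{w\ne u:\,\tau(w)=l}(P^\tau_{uw}-\rho)\Big\}.
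\]
\item \textbf{Randomized response.} Independently for each $u$, with probability $ke^{-\eps_0}$, replace $\check\sigma(u)$ by a uniform element of $[k]$.
\item \textbf{Extension.} Let $\lambda=\eps_0+11k\eta$. For an arbitrary input $A$, output $\wh\sigma=s$ with probability $(1-e^{-\lambda})W_\lambda(s|A)$. With the remaining probability, declare failure and output a fixed labeling.
\end{enumerate}
\end{algorithm}

Lemma~\ref{lem:ext} will show that step 4 is well defined and that $W_\lambda=\wt Q$ on $\cH_\tau$. On such inputs the algorithm simply simulates steps 1--3 once, except that it fails with probability $e^{-\lambda}$.

The mode of $y^l$ has coordinates $\sum_{\tau(w)=l}N_{uw}$. If $y^l$ were equal to its mode, step 2 would be the penalized neighbor vote of \cite{gmzz}. The fluctuations about the mode behave like Gaussian noise with variance of order $R^2/\eta$. Actual Gaussian noise could not give a guarantee of the form \eqref{eq:dp}. Here such a guarantee is possible because each voter contributes a bounded term to $S_l$.

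\subsection{Initialization via a clipped quadratic form}

A natural global score is the quadratic form of
\[
M=\frac{1}{a-b}\left(A-\frac{p+q}{2}\mathbf 1\mathbf 1^T\right).
\]
Even a node of typical degree can change this form by an amount of order $a/(a-b)$, which may be unbounded. We therefore clip the field at each node. Let $\psi$ be the odd function for which $\psi'(y)$ equals $1$ on $[0,1]$, equals $(1+\cos(y-1))/2$ on $[1,1+\pi]$, and vanishes for larger $y$. Then $\psi$ is twice continuously differentiable, $|\psi|\le3$, $0\le\psi'\le1$ and $|\psi''|\le1/2$.

Let $\cH_0=\{A:\op{M}\le1\}$. For $A\in\cH_0$ and $x\in[0,1]^n$, the map $h\mapsto x\circ\psi'(Mh)$ is a $\frac12$-contraction. Let $h$ be its fixed point, and set
\begin{equation}\label{eq:G}
G_A(x)=\langle x,\psi(Mh)\rangle-\tfrac12h^TMh.
\end{equation}
If no coordinate of $Mx$ exceeds $1$ in absolute value, then $h=x$ and $G_A(x)=\frac12x^TMx$.

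\begin{algorithm}[A private initializer]\label{alg:init}
Let $\mathcal X$ be the set of $n\times k$ matrices $X=(x^1,\dots,x^k)$ whose rows $X_u$ are probability vectors. For $A\in\cH=\cH_0$, let $Q(\cdot|A)$ be the law of the labels produced by steps 1--2.
\begin{enumerate}
\item Draw $X\in\mathcal X$ with density proportional to $e^{\eta F(X)}$, where $F(X)=\sum_{l}G_A(x^l)-\kappa^3\fro{X}^2$.
\item Give node $u$ the label $\argmax_lX_{ul}$.
\item For an arbitrary input $A$, output $s$ with probability proportional to $W_{13\eta}(s|A)$.
\end{enumerate}
\end{algorithm}

\section{Theoretical properties}\label{sec:theory}

Two lower bounds serve as benchmarks. The first holds without any privacy constraint. We quote it in the form given in \cite[Theorem 1]{gmzz}.

\begin{theorem}[\cite{zz}]\label{thm:zz}
If $(a-b)^2/a\to\infty$ and $\beta<\sqrt{5/3}$, then
$\inf_{\wh\sigma}\sup_{\sigma\in\Theta}\E_\sigma\ell(\wh\sigma,\sigma)=\exp(-(1+o(1))J)$.
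\end{theorem}

The second holds however strong the signal is. It follows from coupling and packing arguments of a kind that is standard in differential privacy \cite{ht}.

\begin{theorem}\label{thm:lower}
Let $n\ge2k$ and $\eps>0$. Every $\eps$-node private estimator satisfies
\[
\sup_{\sigma\in\Theta}\E_\sigma\ell(\wh\sigma,\sigma)\ge\frac{1}{2k(1+e^\eps)}
\qquad\text{and}\qquad
\inf_{\sigma\in\Theta}\Prob_\sigma\{\ell(\wh\sigma,\sigma)=0\}\le\frac{ke^\eps}{n}.
\]
\end{theorem}

The refinement scheme matches both benchmarks as soon as its initializer meets the following requirement.

\begin{condition}\label{cond}
The initializer $\sigma^0$ is $26\eta$-node private, and
$\sup_{\sigma\in\Theta}\Prob_\sigma\{\ell(\sigma^0(A),\sigma)>\kappa^2/8\}\le Ce^{-L}$.
\end{condition}

Since $\kappa$ may vanish arbitrarily slowly, any initializer qualifies if its budget is $o(L)$ and its loss is $o(1)$ with the stated probability.

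\begin{theorem}\label{thm:refine}
Assume \eqref{eq:assume} and Condition~\ref{cond}. For every simulation $\wt Q$, Algorithm~\ref{alg:refine} is $\eps$-node private and
\[
\sup_{\sigma\in\Theta}\E_\sigma\ell(\wh\sigma,\sigma)\le\exp(-(1-o(1))L).
\]
\end{theorem}

\begin{theorem}\label{thm:init}
Assume \eqref{eq:assume}. For every simulation $\wt Q$, Algorithm~\ref{alg:init} satisfies Condition~\ref{cond}.
\end{theorem}

These four theorems, together with the simulations constructed in the appendix, give our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assume} and $\beta<\sqrt{5/3}$. Then
\[
\mathcal R(\eps)=\exp\big(-(1+o(1))\min\{\eps,J\}\big).
\]
The upper bound holds for every fixed $\beta\ge1$. It is attained by an $\eps$-node private algorithm that runs in time polynomial in $n$ with probability $1-o(1)$, uniformly over $\sigma\in\Theta$.
\end{theorem}

Both exponents thus have constant one, and the crossover occurs at $\eps=(1+o(1))J$. The density of the graph matters only through $J$. The next corollary locates the privacy threshold for exact recovery under the usual non-private signal condition.

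\begin{corollary}\label{cor}
Suppose $\liminf J/\log n>1$. If $\liminf\eps/\log n>1$, the algorithm of Theorem~\ref{thm:main} recovers the communities exactly with probability $1-o(1)$. If $\eps-\log n\to-\infty$, then for every $\eps$-node private estimator the worst-case probability of exact recovery tends to zero.
\end{corollary}

\begin{proof}
In the first case $a\ge cJ\ge c\log n$, so \eqref{eq:assume} holds, and $\Prob\{\ell>0\}\le n\,\E\ell\to0$. The second case follows from Theorem~\ref{thm:lower}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Approximate privacy}

A common relaxation adds a term $\delta$ to the right side of \eqref{eq:dp}. The proof of Theorem~\ref{thm:lower} then bounds the risk from below by $(1-\delta)/(2k(1+e^\eps))$. Hence Theorem~\ref{thm:main} also gives the minimax risk under $(\eps,\delta)$-node privacy for every $\delta\le1/2$. The relaxation does not improve the exponent.

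\subsection{Limitations and future research problems}

\paragraph{Very sparse graphs.} Our upper bound does not cover the regime $a\ll(a-b)^2=O(\log n)$, which arises only when $a=o(\log n)$. There, nodes of high degree can push a typical graph outside $\cH_\tau$. Trimming them is the usual remedy, but we do not know how to do so with a budget of $o(L)$.

\paragraph{Growing $k$ and unknown parameters.} We have treated $k$ as fixed, whereas the near-optimal bounds of \cite{mklz} allow it to grow logarithmically. Sharp constants for growing $k$, and adaptation to unknown $a$ and $b$, remain open.

\paragraph{Worst-case running time.} As in \cite{mklz}, the running time is polynomial with high probability under the model. On atypical graphs we resort to exhaustive computation. The privacy guarantee concerns the output and not the time taken to produce it.

\section{Proofs of main results}\label{sec:proofs}

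Theorems~\ref{thm:refine}, \ref{thm:init} and \ref{thm:lower} are proved in this order. We use one standard fact about random matrices. By \cite[Corollary 3.12 and Remark 3.13]{bvh},
$\Prob_\sigma\{\op{A-P^\sigma}\ge C\sqrt a+x\}\le ne^{-cx^2}$ for all $x\ge0$.
Take $x$ to be a large multiple of $\sqrt{a+\log n}$. Since $L\le Ca$, condition \eqref{eq:kappa} gives
\begin{equation}\label{eq:good}
\Prob_\sigma(\mathcal G^c)\le e^{-L},\qquad\text{where }\ \mathcal G=\left\{\op{A-P^\sigma}+1\le\tfrac12\kappa^4(a-b)\right\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:refine}}

The first lemma justifies the extension steps. Part (a) is essentially the lemma of \cite{bcsz}. Part (b) avoids its factor of two on the main part of the budget. We write $Q(s_{-E}|A)$ for the marginal probability of the labels outside $E$.

\begin{lemma}\label{lem:ext}
Let $\wt Q$ be a simulation of $Q$ on a nonempty set $\cH$.
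\begin{enumerate}
\item[(a)] Suppose $\wt Q(s|A)\le e^{\lambda d(A,A')}\wt Q(s|A')$ for all $s$ and all $A,A'\in\cH$. Then $W_\lambda=\wt Q$ on $\cH$, and sampling $s$ in proportion to $W_\lambda(s|A)$ is $2\lambda$-node private.
\item[(b)] Suppose that for some $\alpha\ge0$, all $s$ and all $A,A'\in\cH$,
\begin{align}
Q(s_{-E}|A)&\le e^{\alpha|E|}\,Q(s_{-E}|A')&&\text{if $A$ and $A'$ agree outside $E$},\label{eq:joint}\\
Q(s_{-E'}|A)&\le e^{\eps_0|E'\setminus E|}\,Q(s_{-E}|A)&&\text{if $E\subset E'$}.\label{eq:rr}
\end{align}
Let $\lambda\ge\eps_0+2\alpha+\log(4k)$. Then $W_\lambda=\wt Q$ on $\cH$, and $\sum_sW_\lambda(s|A)\le1$ for every graph $A$. The mechanism that outputs $s$ with probability $(1-e^{-\lambda})W_\lambda(s|A)$ and otherwise fails is $\lambda$-node private.
\end{enumerate}
\end{lemma}

\begin{proof}
By the triangle inequality, $W_\lambda(s|A)\le e^\lambda W_\lambda(s|A')$ whenever $d(A,A')\le1$. The same holds after summing over $s$. Under the hypothesis of (a), the maximum in \eqref{eq:env} is attained at $A'=A$ when $A\in\cH$. This proves (a).

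For (b), fix any graph $A$ and a nearest point $A_0\in\cH$. Let them agree outside $E_0$, where $|E_0|=d(A,A_0)$. Let $A'\in\cH$ agree with $A$ outside $E$, where $|E|=d(A,A')\ge|E_0|$. Then $A'$ and $A_0$ agree outside $E'=E\cup E_0$, and $|E'|\le2|E|$. By \eqref{eq:joint} and \eqref{eq:rr},
\[
Q(s|A')\le Q(s_{-E'}|A')\le e^{2\alpha|E|}Q(s_{-E'}|A_0)\le e^{(2\alpha+\eps_0)|E|}Q(s_{-E_0}|A_0).
\]
Therefore
\begin{equation}\label{eq:extkey}
e^{-\lambda d(A,A')}\wt Q(s|A')\le2(4k)^{-|E|}\,Q(s_{-E_0}|A_0).
\end{equation}
If $A\in\cH$, then $A_0=A$ and $E_0$ is empty. For $A'\ne A$, the right side of \eqref{eq:extkey} is at most $Q(s|A)/2\le\wt Q(s|A)$, so $W_\lambda(s|A)=\wt Q(s|A)$. If $A\notin\cH$, then $|E|\ge|E_0|\ge1$. Hence $W_\lambda(s|A)\le k^{-|E_0|}Q(s_{-E_0}|A_0)$, and this bound sums to one over $s$. Finally, the failure probability lies in $[e^{-\lambda},1]$ for every graph, so it too changes by a factor of at most $e^\lambda$.
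\end{proof}

The next lemma is the central step. Fix a symmetric $n\times n$ matrix $N$ and a set $\mathcal C\subset[n]$. For $U\subset[n]$, let $N_U$ be the principal submatrix on $U$. For $h,y\in\reals^U$, define
\[
\Phi_U(h)=R^2\|h\|^2+\sum_{w\in\mathcal C\cap U}\sin\big((N_Uh)_w\big),\qquad
S_U(y)=\max_h\{\langle h,y\rangle-\Phi_U(h)\}.
\]
Let $\mu_U$ be the probability density proportional to $e^{-\eta S_U}$. It depends on $N$ only through $N_U$. If $\op{N_U}\le R$, then $R^2\,\mathrm{Id}\preceq\nabla^2\Phi_U\preceq3R^2\,\mathrm{Id}$. By Legendre duality, $\nabla S_U$ is then the inverse map of $\nabla\Phi_U$, and
\begin{equation}\label{eq:hess}
\frac1{3R^2}\,\mathrm{Id}\preceq\nabla^2S_U\preceq\frac1{R^2}\,\mathrm{Id}.
\end{equation}
In that case we define weights $\omega^U_w(y)=\cos\big((N_U\nabla S_U(y))_w\big)$ for $w\in U$.

\begin{lemma}\label{lem:loo}
Suppose $\op{N_U}\le R$. Put $B=\sqrt3\,e^{2\eta}$, and let $\varphi$ be the centered Gaussian density with variance $3R^2/\eta$.
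\begin{enumerate}
\item[(a)] Let $u\in U$ and $V=U\setminus\{u\}$. The marginal density of $y_V$ under $\mu_U$ lies between $\mu_V/B$ and $B\mu_V$. Moreover,
\[
\mu_U(y)\le B\,\mu_V(y_V)\,\varphi\Big(y_u-\sum_{w\in\mathcal C\cap V}N_{uw}\,\omega^V_w(y_V)\Big).
\]
\item[(b)] Under $\mu_U$, the event $\sum_{w\in U}(1-\omega^U_w(y))>\kappa n$ has probability at most $e^{-n/\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Phi^\circ$ be $\Phi_U$ without the term $w=u$, if that term is present, and let $S^\circ$ be its Legendre transform. Since $|\Phi^\circ-\Phi_U|\le1$ everywhere, also $|S^\circ-S_U|\le1$ everywhere. The function $S^\circ$ satisfies \eqref{eq:hess}, and the restriction of $\Phi^\circ$ to $\{h_u=0\}$ is $\Phi_V$.

Fix $y_V$. Let $h\in\reals^U$ have $h_V=\nabla S_V(y_V)$ and $h_u=0$. Then $\nabla\Phi^\circ(h)=(y_V,m)$, where
\[
m=\partial_u\Phi^\circ(h)=\sum_{w\in\mathcal C\cap V}N_{uw}\,\omega_w^V(y_V).
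\]
It follows that $\nabla S^\circ(y_V,m)=h$. Thus $\partial_uS^\circ(y_V,m)=0$ and
$S^\circ(y_V,m)=\langle h_V,y_V\rangle-\Phi_V(h_V)=S_V(y_V)$. Taylor's formula in the coordinate $y_u$ now gives
\[
\frac{(y_u-m)^2}{6R^2}-1\ \le\ S_U(y)-S_V(y_V)\ \le\ \frac{(y_u-m)^2}{2R^2}+1.
\]
With $z=\sqrt{2\pi R^2/\eta}$, integration over $y_u$ yields
\[
ze^{-\eta}\,e^{-\eta S_V(y_V)}\le\int e^{-\eta S_U(y)}\,dy_u\le\sqrt3\,ze^{\eta}\,e^{-\eta S_V(y_V)}.
\]
Hence the ratio of the normalizing constants of $\mu_U$ and $\mu_V$ also lies in $[ze^{-\eta},\sqrt3\,ze^\eta]$. Both claims follow from the last two displays.

(b) The function $S_U$ attains its minimum value $0$ at $y_0=\nabla\Phi_U(0)$. By \eqref{eq:hess}, $\mu_U$ is at most $3^{n/2}$ times the Gaussian density with mean $y_0$ and covariance $(3R^2/\eta)\,\mathrm{Id}$. Also,
\[
\sum_{w\in U}(1-\omega_w^U(y))\le\tfrac12\|N_U\nabla S_U(y)\|^2\le\frac{\|y-y_0\|^2}{2R^2}.
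\]
The probability in question is therefore at most $3^{n/2}\,\Prob\{\chi^2_n>2\kappa\eta n/3\}\le6^{n/2}e^{-\kappa\eta n/6}$. Since $\kappa\eta\ge\kappa^{-3}$, this is at most $e^{-n/\kappa}$.
\end{proof}

Part (a) reduces the vote at $u$ to a weighted vote whose weights do not involve the edges at $u$. We bound its error by the Chernoff argument of \cite{gmzz}, with a smaller tilt when $\eps<J$.

\begin{lemma}\label{lem:vote}
Let $\sigma\in\Theta$ and $u\in[n]$. Let $\tau\in[k]^n$ differ from $\sigma$ in at most $\kappa^2n/8$ places. Let $\omega_w\in[-1,1]$, $w\ne u$, be fixed weights with $\sum_w(1-\omega_w)\le k\kappa n$. Let $g_1,\dots,g_k$ be independent with density $\varphi$ and independent of $A$, and set
\[
Y_l=g_l+\sum_{w\ne u:\,\tau(w)=l}\big[\omega_w(A_{uw}-P^\tau_{uw})+P^\tau_{uw}-\rho\big].
\]
Then $\Prob_\sigma\{\max_{l\ne\sigma(u)}Y_l\ge Y_{\sigma(u)}\}\le e^{-(1-o(1))L}$, uniformly in $\sigma,u,\tau$ and the weights.
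\end{lemma}

\begin{proof}
Put $i=\sigma(u)$ and $P=P^\sigma$, and fix $l\ne i$. For $w\ne u$, let $c_w$ equal $1$ if $\tau(w)=l$, equal $-1$ if $\tau(w)=i$, and equal $0$ otherwise. Define $c_w^*$ in the same way from $\sigma$. All sums below are over $w\ne u$.

$1^\circ$ We first treat the oracle statistic $D^*=\sum c_w^*(A_{uw}-\rho)$. Let
\[
I_t=-\log\big[(1-q+qe^t)(1-p+pe^{-t})\big].
\]
By the choice of $\rho$, every nonzero summand of $D^*$ has moment generating function $e^{-I_t/2}$ at $t$. If $t=t^*$, then $I_t=I$. Otherwise $t=T<t^*$, which implies $q\le Cpe^{-2T}$. In that case
\[
I_t\ge-\log(1-p)-Cpe^{-T}\qquad\text{and}\qquad I\le-\log(1-p)+Cq.
\]
Since $T\to\infty$, we have $I_t\ge(1-o(1))I$ in both cases. There are $|\sigma^{-1}(i)|+|\sigma^{-1}(l)|-1$ nonzero summands, so $\log\E e^{tD^*}\le-(1-o(1))J$. Put $\theta=tL/J\le t$. Jensen's inequality gives
\begin{equation}\label{eq:oracle}
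\log\E e^{\theta D^*}\le-(1-o(1))L.
\end{equation}

$2^\circ$ We next bound $\rho$ and $\theta$. The number $t^{-1}\log(1-q+qe^t)$ is the average, over $x\in[0,t]$, of the mean of the Bernoulli$(q)$ law exponentially tilted by $x$. This mean increases from $q$ at $x=0$ to $p$ at $x=2t^*$. A symmetric argument applies to $-t^{-1}\log(1-p+pe^{-t})$. As $\rho$ is the average of these two numbers, $q\le\rho\le p$.

If $p\le2q$, then $t^*\le C(p-q)/p$. If $p>2q$, then $T\le2T(p-q)/p$. Thus $t\le CT(a-b)/a$ in both cases. Since $L\le J\asymp(a-b)^2/a$, we obtain
\begin{equation}\label{eq:theta}
\theta(a-b)\le CTL\qquad\text{and}\qquad\theta^2a\le CT^2L.
\end{equation}

$3^\circ$ Finally, we compare $D=Y_l-Y_i$ with $D^*$. We have
\[
D=\sum c_w\omega_w(A_{uw}-P_{uw})+\sum c_w(P_{uw}-\rho)+\sum c_w(1-\omega_w)(P^\tau_{uw}-P_{uw})+g_l-g_i.
\]
The cumulant generating function of $A_{uw}-P_{uw}$ has derivative zero at the origin and second derivative at most $pe^T$ on $[-\theta,\theta]$. It is therefore $\theta pe^T$-Lipschitz on that interval. Using also $|P_{uw}-\rho|\le p-q$ and $|P^\tau_{uw}-P_{uw}|\le p-q$, we find
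\begin{align*}
\log\E e^{\theta D}-\log\E e^{\theta D^*}
&\le\theta^2pe^T\sum|c_w\omega_w-c_w^*|\\
&\quad+\theta(p-q)\sum\big(|c_w-c_w^*|+1-\omega_w\big)+\frac{3\theta^2R^2}{\eta}.
\end{align*}
Both sums are at most $C\kappa n$, and $R^2/\eta=\kappa(a-b)^2/L$. By \eqref{eq:theta}, the right side is at most $C\kappa e^TT^2L=o(L)$. Now \eqref{eq:oracle} gives $\Prob\{D\ge0\}\le e^{-(1-o(1))L}$, and a union bound over $l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
$1^\circ$ \emph{Privacy.} Fix any $\tau\in[k]^n$. If $\cH_\tau$ is empty, the second stage always fails and is trivially private. Otherwise, let $A,A'\in\cH_\tau$ agree outside $E$, and put $U=[n]\setminus E$. Apply Lemma~\ref{lem:loo}(a) with $\mathcal C=\tau^{-1}(l)$, removing the nodes of $E$ one at a time. Under either graph, the marginal density of $y^l_U$ is within a factor $B^{|E|}$ of the same density $\mu_U$. The labels in $U$ are computed from $y^1_U,\dots,y^k_U$ without further access to the graph. As $B^{2k}\le e^{5k\eta}$, property \eqref{eq:joint} holds with $\alpha=5k\eta$.

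After step 3, each label takes each value with probability at least $e^{-\eps_0}$, conditionally on the other labels. This gives \eqref{eq:rr}. By Lemma~\ref{lem:ext}(b), the second stage is $\lambda$-node private for every $\tau$. By composition, the whole algorithm is node private with budget
\[
26\eta+\lambda=L-(13k-26)\eta\le L\le\eps.
\]

$2^\circ$ \emph{Reduction to one node.} Fix $\sigma\in\Theta$ and let $\mathcal T=\{\tau:\ell(\tau,\sigma)\le\kappa^2/8\}$. For $\tau\in\mathcal T$, let $\pi_\tau$ be a permutation that attains the loss. At most $\kappa^2n^2/4$ entries of $P^\tau$ and $P^\sigma$ differ, so $\fro{P^\tau-P^\sigma}\le R/2$. Consequently,
\begin{equation}\label{eq:inH}
A\in\cH_\tau\quad\text{whenever $\mathcal G$ occurs and $\tau\in\mathcal T$}.
\end{equation}
Let $\nu(\tau|A)$ be the law of the initializer. We use \eqref{eq:good}, Condition~\ref{cond}, and the fact that $W_\lambda=\wt Q\le2Q$ on $\cH_\tau$. They give
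\begin{equation}\label{eq:risk}
\E_\sigma\ell(\wh\sigma,\sigma)\le Ce^{-L}+e^{-\lambda}+2ke^{-\eps_0}+2\max_{u}r_u,
\end{equation}
where
\[
r_u=\E_\sigma\sum_{\tau\in\mathcal T}\nu(\tau|A)\,\mathbf 1_{\{A\in\cH_\tau\}}\,\Prob\big\{\check\sigma(u)\ne\pi_\tau(\sigma(u))\,\big|\,A,\tau\big\}.
\]

$3^\circ$ \emph{Leaving the node out.} Let $V=[n]\setminus\{u\}$, and let $A^{(u)}$ be $A$ with all edges at $u$ deleted. We bound $r_u$ by making three replacements. First, the privacy of the initializer gives $\nu(\tau|A)\le e^{26\eta}\nu(\tau|A^{(u)})$. Second, on $\{A\in\cH_\tau\}$ we bound the density of each $y^l$ by Lemma~\ref{lem:loo}(a). Third, we enlarge $\{A\in\cH_\tau\}$ to $\{\op{N_V}\le R\}$.

The resulting expression is $e^{26\eta}B^k$ times the probability of a wrong vote at $u$ in the following experiment. Draw $A$ from $\Prob_\sigma$ and $\tau$ from $\nu(\cdot|A^{(u)})$. Stop, counting no error, unless $\tau\in\mathcal T$ and $\op{N_V}\le R$. For each $l$, draw $y_V^l$ from $\mu_V$ with $\mathcal C=\tau^{-1}(l)$, and put $\omega_w=\omega_w^V(y_V^l)$ for $w\in\mathcal C\cap V$. Then vote with
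\[
y_u^l=g_l+\sum_{w\in V:\,\tau(w)=l}\omega_wN_{uw}.
\]

In this experiment, $\tau$, the stopping rule and the weights are independent of the edges at $u$. By Lemma~\ref{lem:loo}(b), $\sum_w(1-\omega_w)\le k\kappa n$ except with probability $ke^{-n/\kappa}\le e^{-L}$. We condition on $\tau$ and the weights, and apply Lemma~\ref{lem:vote} to $\pi_\tau\circ\sigma$, which lies in $\Theta$ and defines the same model as $\sigma$. This yields
\[
r_u\le e^{26\eta}B^k\big(e^{-L}+e^{-(1-o(1))L}\big)=e^{-(1-o(1))L},
\]
because $\eta=o(L)$. Since $\lambda\ge\eps_0=(1-o(1))L$, the theorem follows from \eqref{eq:risk}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:init}}

For $\sigma\in[k]^n$, let $Z^\sigma\in\{0,1\}^{n\times k}$ be its membership matrix, and put
\[
M^\sigma=\frac1n\Big(Z^\sigma(Z^\sigma)^T-\tfrac12\mathbf 1\mathbf 1^T\Big).
\]
The entries of $M^\sigma$ are $\pm1/(2n)$, so $\op{M^\sigma}\le1/2$. Since $(a-b)(M-M^\sigma)=A-P^\sigma-p\,\mathrm{Id}$, we have
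\begin{equation}\label{eq:M}
\op{M-M^\sigma}\le\kappa^4/2\quad\text{and}\quad A\in\cH_0\qquad\text{on }\mathcal G.
\end{equation}
In particular, $\cH_0$ is nonempty. The next lemma shows that clipping bounds the influence of each node and barely changes the Hessian.

\begin{lemma}\label{lem:G}
Let $A,A'\in\cH_0$ and $x\in[0,1]^n$.
\begin{enumerate}
\item[(a)] We have $|G_A(x)|\le3\sum_ux_u$. If $A$ and $A'$ agree outside $E$, then $|G_A(x)-G_{A'}(x)|\le6\sum_{u\in E}x_u$.
\item[(b)] If $\op{M-M^\sigma}\le\xi$ for some $\sigma\in[k]^n$, then
\[
\op{\nabla^2G_A(x)-M^\sigma}\le7\xi\qquad\text{and}\qquad\big|G_A(x)-\tfrac12x^TM^\sigma x\big|\le\tfrac72\xi\|x\|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the implicit function theorem, the fixed point $h$ is continuously differentiable in $x$. Put $y=Mh$. The gradient of the right side of \eqref{eq:G} with respect to $h$ is $M(x\circ\psi'(y)-h)=0$. Hence $\nabla G_A(x)=\psi(y)$. In particular, $G_A(0)=0$, $\nabla G_A(0)=0$, and every partial derivative is at most $3$ in absolute value.

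(a) The first bound is now immediate. For the second, setting the coordinates of $x$ in $E$ to zero changes each of $G_A$ and $G_{A'}$ by at most $3\sum_{u\in E}x_u$. Once this is done, $h$ vanishes on $E$. The fixed point equation and \eqref{eq:G} then involve only the graph induced on $[n]\setminus E$, so the two values coincide.

(b) Let $D_1=\mathrm{diag}(\psi'(y))$ and $D_2=\mathrm{diag}(x\circ\psi''(y))$. Differentiating the fixed point equation gives
\[
\nabla^2G_A(x)=D_1(\mathrm{Id}-MD_2)^{-1}MD_1.
\]
The coordinates of $h$ lie in $[0,1]$, so those of $M^\sigma h$ lie in $[-\frac12,\frac12]$, and $\|y-M^\sigma h\|^2\le\xi^2n$. Thus at most $4\xi^2n$ coordinates satisfy $|y_u|>1$. Let $\Pi$ be the projection onto these coordinates. Then $\op{M\Pi}\le\xi+\fro{M^\sigma\Pi}\le2\xi$.

Both $D_2$ and $\mathrm{Id}-D_1$ are supported on these coordinates. Therefore $\op{MD_2}\le\min\{\xi,\frac12\}$, which gives $\op{(\mathrm{Id}-MD_2)^{-1}-\mathrm{Id}}\le2\xi$. Similarly, $\op{D_1MD_1-M}\le4\xi$. Adding these two bounds and $\op{M-M^\sigma}\le\xi$ proves the first claim. The second follows from Taylor's formula at the origin.
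\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
The rows of $X$ sum to one. By Lemma~\ref{lem:G}(a), the scores $F$ of two graphs in $\cH_0$ differ by at most $6d(A,A')$ at every $X$. For distinct $A,A'\in\cH_0$, it follows that
\[
\wt Q(s|A)\le4e^{12\eta d(A,A')}\wt Q(s|A')\le e^{13\eta d(A,A')}\wt Q(s|A').
\]
By Lemma~\ref{lem:ext}(a), the initializer is $26\eta$-node private and has law $\wt Q$ on $\cH_0$.

For accuracy, fix $\sigma\in\Theta$, assume $\mathcal G$, and define
\[
\Delta(X)=\frac1{n^2}\sum_{u,w}\big|\langle X_u,X_w\rangle-\mathbf 1_{\{\sigma(u)=\sigma(w)\}}\big|.
\]
Then $\frac12\sum_l(x^l)^TM^\sigma x^l=f_\sigma-n\Delta(X)/4$, where $f_\sigma$ does not depend on $X$. As $\fro X^2\le n$, Lemma~\ref{lem:G}(b) and \eqref{eq:M} give
\[
|F(X)-f_\sigma+n\Delta(X)/4|\le2\kappa^3n.
\]
The set $(1-\kappa^3)Z^\sigma+\kappa^3\mathcal X$ has relative volume $\kappa^{3(k-1)n}$ in $\mathcal X$, and $\Delta\le2\kappa^3$ on it. Every value of $F$ on this set exceeds every value on $\{\Delta>30\kappa^3\}$ by at least $3\kappa^3n$. Since $\eta\kappa^3\ge1/\kappa$,
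\[
\Prob\{\Delta(X)>30\kappa^3\mid A\}\le\kappa^{-3kn}e^{-3\eta\kappa^3n}\le e^{-n/\kappa}\le e^{-L}.
\]

Suppose now that $\Delta(X)\le30\kappa^3$. Let $\bar X_i$ be the average of the rows in community $i$. Each community has at least $cn$ nodes, so $\|\bar X_i\|^2\ge1-C\kappa^3$ and $\langle\bar X_i,\bar X_j\rangle\le C\kappa^3$ for $i\ne j$. Hence each $\bar X_i$ has a coordinate $\pi(i)$ of size at least $1-C\kappa^3$, and $\pi$ is a permutation. A node $u$ of community $i$ can receive a label other than $\pi(i)$ only if $X_{u\pi(i)}\le1/2$. By Markov's inequality, the loss is at most $C\kappa^3\le\kappa^2/8$. Taking into account \eqref{eq:good} and $\wt Q\le2Q$, Condition~\ref{cond} holds with the bound $3e^{-L}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Choose community sizes $n_1,\dots,n_k$ that differ by at most one, with $n_1=\lceil n/k\rceil$ and $n_2=\lfloor n/k\rfloor$. For a labeling $\sigma$ with these sizes and $u\in\sigma^{-1}(1)$, let $\sigma^u$ be obtained by moving $u$ to community $2$. Both labelings belong to $\Theta$. Redrawing the edges at $u$ turns $A\sim\Prob_\sigma$ into $A'\sim\Prob_{\sigma^u}$ with $d(A,A')\le1$. Therefore
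\begin{equation}\label{eq:couple}
\Prob_{\sigma^u}\{\wh\sigma\in\mathcal S\}\le e^\eps\,\Prob_\sigma\{\wh\sigma\in\mathcal S\}\qquad\text{for every }\mathcal S.
\end{equation}
The events $\{\ell(\wh\sigma,\sigma^u)=0\}$, $u\in\sigma^{-1}(1)$, are disjoint. Summing \eqref{eq:couple} over them gives $\sum_u\Prob_{\sigma^u}\{\ell(\wh\sigma,\sigma^u)=0\}\le e^\eps$. This proves the second claim.

For the first claim, let $r$ be the maximal risk of $\wh\sigma$. Draw $\sigma$ uniformly among the labelings with the above sizes. Then draw $u$ and $w$ uniformly from communities $1$ and $2$, respectively. Under $\Prob_\sigma$, the event $\{\wh\sigma(u)=\wh\sigma(w)\}$ forces $u$ or $w$ to be misclassified, so its average probability is at most $nr/n_2\le2kr$.

Given the labeling $\sigma^u$, the pair $(u,w)$ is a uniform pair of distinct nodes in its second community. Under $\Prob_{\sigma^u}$, the complementary event forces one of them to be misclassified, so its average probability is at most $2nr/(n_2+1)\le2kr$. Averaging \eqref{eq:couple} gives $1-2kr\le2kre^\eps$, as required. \qed

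\appendix
\section{Running time}

We construct simulations that establish the last assertion of Theorem~\ref{thm:main}. We count arithmetic operations on real numbers and use the following consequence of \cite{lv}. Let $f$ be a concave function on a convex body, both given by oracles, together with known inscribed and circumscribed balls. Suppose that the dimension, the ratio of the two radii and the oscillation of $f$ are polynomial in $n$. Then, in polynomial time, one can sample from the density proportional to $e^f$ within total variation distance $e^{-n^3}$. One can also estimate $\int e^f$ within a factor $1.1$ with failure probability $e^{-n^3}$.

The functions $G_A$ and $S_l$ can be evaluated to $m$ digits in time polynomial in $n$ and $m$, by iterating a contraction and by gradient ascent, respectively. Membership in $\cH_0$ or $\cH_\tau$ is a test of positive semidefiniteness. By \eqref{eq:good}, \eqref{eq:inH}, \eqref{eq:M} and Theorem~\ref{thm:init}, both tests succeed with probability $1-o(1)$. In that case each stage needs at most one draw from its simulation, and no envelope is computed.

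\paragraph{The refinement.} Let $A\in\cH_\tau$. Restrict $y^l$ to the ball of radius $n^2R/\sqrt\eta$ about its mode. By \eqref{eq:hess}, the concave function $-\eta S_l$ oscillates by at most $n^4$ on this ball. By the Gaussian comparison in the proof of Lemma~\ref{lem:loo}(b), the mass outside the ball is at most $6^{n/2}e^{-n^4/12}$. We can thus carry out steps 1--3 within total variation distance $Ce^{-n^3}$. Every labeling has $Q$-probability at least $e^{-\eps_0n}\ge e^{-Cn^2}$, so this is a simulation.

\paragraph{The initializer.} Let $A\in\cH_0$. Compute a non-private estimate $\wt\sigma$ by the spectral method of \cite{gmzz}. By Theorem 3 of that paper, for fixed $k$ and $(a-b)^2/a\to\infty$, it satisfies $\ell(\wt\sigma,\sigma)\le Ca/(a-b)^2$ with probability $1-o(1)$. Test whether
\begin{equation}\label{eq:test}
\op{M-M^{\wt\sigma}}\le\kappa^4.
\end{equation}
We have $\fro{M^{\wt\sigma}-M^\sigma}^2\le2\ell(\wt\sigma,\sigma)$ and $a/(a-b)^2\le\kappa^{10}$. By \eqref{eq:M}, the test succeeds with probability $1-o(1)$. If it fails, we simulate $Q$ by exhaustive numerical integration. The use of $\wt\sigma$ does not affect privacy, because Theorem~\ref{thm:init} holds for every simulation.

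Suppose that \eqref{eq:test} holds, and write $Z=Z^{\wt\sigma}$. By Lemma~\ref{lem:G}(b), the function
\[
F_0(X)=F(X)-\frac1{2n}\fro{Z^TX}^2
\]
has Hessian at most $(7\kappa^4-2\kappa^3)\,\mathrm{Id}$, so it is concave. We remove the remaining convex term, which has bounded rank, by a discrete Hubbard--Stratonovich transform, as in \cite{klr}. Let $\Gamma$ range over the $k\times k$ integer matrices with entries in $[-n,2n]$. The entries of $Z^TX$ lie in $[0,n]$, and $1\le\eta=o(n)$. Hence, uniformly in $X\in\mathcal X$,
\[
\sum_\Gamma\exp\Big(-\frac{\eta}{2n}\fro{\Gamma-Z^TX}^2\Big)=(1+o(1))\Big(\frac{2\pi n}{\eta}\Big)^{k^2/2}.
\]
Up to a factor $1+o(1)$, the function $e^{\eta F(X)}$ is therefore proportional to
\[
\sum_\Gamma\exp\Big(\eta F_0(X)+\frac\eta n\langle\Gamma,Z^TX\rangle-\frac{\eta}{2n}\fro{\Gamma}^2\Big).
\]
This is a sum of $(3n+1)^{k^2}$ log-concave functions on $\mathcal X$. We estimate their integrals, choose $\Gamma$ in proportion to the estimates, sample $X$ from the chosen component, and round it. Each labeling then receives its $Q$-probability up to a factor $1.21+o(1)$ and an additive error $n^Ce^{-n^3}$. Since $|F|\le4n$ by Lemma~\ref{lem:G}(a), each labeling has $Q$-probability at least $k^{-n}e^{-8\eta n}\ge e^{-Cn^2}$. The procedure is thus a simulation, and it runs in polynomial time. \qed

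\begin{thebibliography}{99}\small
\bibitem{abh} E. Abbe, A. S. Bandeira and G. Hall. Exact recovery in the stochastic block model. \emph{IEEE Trans. Inform. Theory}, 62, 2016.
\bibitem{bvh} A. S. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.}, 44, 2016.
\bibitem{bbds} J. Blocki, A. Blum, A. Datta and O. Sheffet. Differentially private data analysis of social networks via restricted sensitivity. \emph{ITCS}, 2013.
\bibitem{bcsz} C. Borgs, J. Chayes, A. Smith and I. Zadik. Private algorithms can always be extended. arXiv:1810.12518, 2018.
\bibitem{chen} H. Chen, V. Cohen-Addad, T. d'Orsi, A. Epasto, J. Imola, D. Steurer and S. Tiegel. Private estimation algorithms for stochastic block models and mixture models. \emph{NeurIPS}, 2023.
\bibitem{cekkl} V. Cohen-Addad, A. Epasto, H. Kaplan, H. Koml\'os and S. Lattanzi. An efficient private algorithm for community detection. arXiv:2606.14540, 2026.
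\bibitem{dfhprr} C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold and A. Roth. Preserving statistical validity in adaptive data analysis. \emph{STOC}, 2015.
\bibitem{dmns} C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.
\bibitem{gmzz} C. Gao, Z. Ma, A. Y. Zhang and H. H. Zhou. Achieving optimal misclassification proportion in stochastic block model. arXiv:1505.03772, 2015.
\bibitem{ht} M. Hardt and K. Talwar. On the geometry of differential privacy. \emph{STOC}, 2010.
\bibitem{hll} P. W. Holland, K. B. Laskey and S. Leinhardt. Stochastic blockmodels: first steps. \emph{Social Networks}, 5, 1983.
\bibitem{hkm} S. B. Hopkins, G. Kamath and M. Majid. Efficient mean estimation with pure differential privacy via a sum-of-squares exponential mechanism. \emph{STOC}, 2022.
\bibitem{knrs} S. P. Kasiviswanathan, K. Nissim, S. Raskhodnikova and A. Smith. Analyzing graphs with node differential privacy. \emph{TCC}, 2013.
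\bibitem{kpru} M. Kearns, M. Pai, A. Roth and J. Ullman. Mechanism design in large games: incentives and privacy. \emph{ITCS}, 2014.
\bibitem{kz} O. Klopp and I. Zadik. Node-private community detection in stochastic block models. arXiv:2604.09078, 2026.
\bibitem{klr} F. Koehler, H. Lee and A. Risteski. Sampling approximately low-rank Ising models: MCMC meets variational methods. \emph{COLT}, 2022.
\bibitem{lv} L. Lov\'asz and S. Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. \emph{FOCS}, 2006.
\bibitem{mdfl} L. Marchis, E. D'souza, T. Fl\'idr and P.-L. Loh. Node-private community estimation in stochastic block models: tractable algorithms and lower bounds. arXiv:2605.15943, 2026.
\bibitem{mklz} L. Marchis, O. Klopp, P.-L. Loh and I. Zadik. Near-optimal node-private community estimation in polynomial-time. arXiv:2607.09441, 2026.
\bibitem{mt} F. McSherry and K. Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.
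\bibitem{mns} E. Mossel, J. Neeman and A. Sly. Consistency thresholds for the planted bisection model. \emph{STOC}, 2015.
\bibitem{snvt} M. Seif, D. Nguyen, A. Vullikanti and R. Tandon. Differentially private community detection for stochastic block models. \emph{ICML}, 2022.
\bibitem{warner} S. L. Warner. Randomized response: a survey technique for eliminating evasive answer bias. \emph{J. Amer. Statist. Assoc.}, 60, 1965.
\bibitem{zz} A. Y. Zhang and H. H. Zhou. Minimax rates of community detection in stochastic block models. \emph{Ann. Statist.}, 44, 2016.
\end{thebibliography}

\end{document}
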